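\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\aHC}{\mathfrak H^{\mathfrak c}}
\newcommand{\saH}{\mathfrak H^-}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bH}{\mathbf H}
\newcommand{\I}{\mathfrak I}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Centers and Morita classification of spin Hecke algebras]
{Hecke-Clifford algebras and spin Hecke algebras: centers and Morita classification}
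\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degenerate affine Hecke-Clifford algebras of type $B_n$ and $D_n$ are shown to have a Clifford tensor factor on $2n$ generators, and no larger one. We compute their centers and, by an explicit determinant, decide which central reductions are semisimple. We then classify the algebras of classical type up to Morita super-equivalence. The classification rests on a rigidity theorem for the twisted graded Hecke algebras of all irreducible finite Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Drinfeld \cite{Dr} and Lusztig \cite{Lu} attached degenerate affine Hecke algebras to finite Weyl groups. Their counterpart for projective representations of the symmetric group comes in two forms: the Hecke-Clifford algebra $\aHC_W$ of Nazarov \cite{Naz} and the spin Hecke algebra $\saH_W$ of Wang \cite{W}. Khongsap and Wang \cite{KW} extended both to type $B_n$, with parameters $u,v$, and to type $D_n$, with parameter $u$. They proved the PBW property and the superalgebra isomorphism
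\begin{equation}\label{KWiso}
\aHC_W\cong\Cl_n\otimes\saH_W ,
\end{equation}
where $\Cl_n$ is the Clifford algebra on $n$ generators. The Dirac cohomology, cocenters and nil versions of these algebras have since been studied in \cite{Ch,Re,JW}.

\subsection{}
Our aim is to find the optimal form of \eqref{KWiso}, to determine all Morita super-equivalences among these algebras, and to describe the algebras over their centers.

In types $B_n$ and $D_n$, the factor $\Cl_n$ in \eqref{KWiso} can be replaced by $\Cl_{2n}$, and never by $\Cl_{2n+1}$ (Theorem~\ref{th:optimal}). In type $B_n$ we obtain
\[
\aHC_{B_n}(u,v)\cong\Cl_{2n}\otimes\fA_n(u,v),
\]
where $\fA_n$ is an explicit deformation of the crossed product of a skew-polynomial algebra with the \emph{untwisted} symmetric group.

For $u,u'\ne0$, two algebras $\aHC_W$ and $\aHC_{W'}$ of classical type are Morita super-equivalent if and only if they have the same type and rank and, in type $B$,
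\[
v^2/u^2=v'^2/u'^2 .
\]
In that case they are isomorphic (Theorem~\ref{th:class}).

We also compute the full centers of $\saH_{B_n}$ and $\saH_{D_n}$. The reduction at a central character is semisimple exactly when the determinant \eqref{det} is nonzero there (Theorem~\ref{th:centerBD}).

\subsection{}
The main steps are carried out for every finite Coxeter group. We show that $\saH_{B_n}$ is a twisted graded Hecke algebra in the sense of Witherspoon \cite{Wi}. For any such algebra, with any cocycle and any parameter, the center is a polynomial ring, and the Azumaya locus is the complement of a reduced hypersurface deforming the discriminant of $W$ (Theorems~\ref{th:center} and \ref{th:disc}).

For $W$ irreducible of rank at least two, this hypersurface remembers the parameter. The derived category determines $W$, and it determines the parameter up to scaling and finitely many choices (Theorem~\ref{th:rigid}). For the two-parameter spin algebras of type $E_6,E_7,E_8$, scaling is the only ambiguity (Theorem~\ref{th:E}).

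\subsection{}
Two statements of \cite{KW} need correction; we use the numbering of its arXiv version. For $n$ even, the even center in type $D_n$ is a quadratic extension of the ring given in Propositions~3.12 and 4.6 there. For $u\neq0$, one braid relation for intertwiners in Theorem~3.13(6) and Proposition~4.10 fails in each of types $B$ and $D$. It is replaced by the Clifford relations of Theorem~\ref{th:inter}, which are the source of our determinant. The PBW theorem and \eqref{KWiso} are not affected.

Several of our tools are adapted from earlier work. The finite part of our isomorphism is due to Baltera and Wang \cite{BW}. The change to Drinfeld-type generators follows \cite{Dr,RS}, and was made for Hecke-Clifford algebras by Chan \cite{Ch}. The algebra $\fA_n$ is a quantum Drinfeld Hecke algebra as in \cite{NW}. For the trivial cocycle, the center is treated in \cite{Lu,EG,Ge}. Anticentral elements are modeled on Gorelik's ghost center \cite{Go}, and our completions on \cite{Lu,BE}. The idea of controlling isomorphisms by a discriminant appears in \cite{CPWZ}, and a Morita classification of Cherednik algebras in \cite{BEG}.

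\subsection{}
For a general twisted graded Hecke algebra, we do not decide which of the finitely many choices in Theorem~\ref{th:rigid} give equivalent algebras. We also leave aside positive characteristic, and the comparison of $u=0$ with $u\ne0$ in types $A$ and $D$.

\subsection{}
Section~\ref{sec:iso} contains the isomorphism theorem and its optimality. Section~\ref{sec:twisted} treats centers and discriminants for all finite Coxeter groups, and Section~\ref{sec:BD} makes them explicit in types $B$ and $D$. The rigidity and classification theorems are proved in Section~\ref{sec:morita}.

\section{Spin affine Hecke algebras and Clifford algebras}\label{sec:iso}

\subsection{The algebras $\saH_W$}
We work over $\C$, with $n\ge2$ ($n\ge4$ in type $D$). We write $[a,b]=ab-ba$ and $\{a,b\}=ab+ba$. Tensor products of superalgebras obey the sign rule, whereas ``center'' has its ungraded meaning.

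The spin Weyl group algebra $\C W^-$ has odd generators $t_i$ with $(t_it_j)^{m_{ij}}=(-1)^{m_{ij}+1}$. The superalgebra $\saH_{B_n}(u,v)$ is generated by $\C W^-_{B_n}$ and odd elements $b_1,\dots,b_n$, with $\{b_i,b_j\}=0$ for $i\ne j$ and
\begin{equation}\label{rel}
\begin{gathered}
t_ib_i+b_{i+1}t_i=u,\qquad \{t_i,b_j\}=0\qquad(i<n,\ j\ne i,i+1),\\
\{t_n,b_j\}=v\delta_{jn}.
\end{gathered}
\end{equation}
In type $A_{n-1}$ one omits $t_n$. In type $D_n$ the last line is replaced by $t_nb_n+b_{n-1}t_n=u$ and $\{t_n,b_j\}=0$ for $j\le n-2$. In each type, the ordered monomials in the $b_i$ form a basis of $\saH_W$ over $\C W^-$ \cite{W,KW}. All that we use about $\aHC_W$ is \eqref{KWiso}.

Let $\gamma_1,\dots,\gamma_n$ be anticommuting generators of $\Cl_n$ with $\gamma_i^2=1$. Let $s_{ij}\in S_n$ be the transpositions, and put $s_i=s_{i,i+1}$. Following \cite{BW}, we identify
\begin{equation}\label{fin}
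\C W_{B_n}^-=\Cl_n\otimes\C S_n,\qquad t_i=\tfrac1{\sqrt2}(\gamma_i-\gamma_{i+1})s_i\quad(i<n),\qquad t_n=\gamma_n .
\end{equation}
Indeed, these elements satisfy the relations and generate, and the dimensions agree. Here $S_n$ is even and commutes with $\Cl_n$.

The algebra $\saH_{B_n}(u,0)$ has an involution $\iota$ which negates $t_n$ and fixes the other generators. Sending the last generator of $\C W^-_{D_n}$ to $-t_nt_{n-1}t_n$ preserves the relations. By the PBW property, this identifies
\begin{equation}\label{DinB}
\saH_{D_n}(u)=\saH_{B_n}(u,0)^\iota .
\end{equation}

\subsection{The algebra $\fA_n$}
For $i\ne j$ put
\[
R_{ij}=u^2+\frac{uv}{\sqrt2}\,s_{ij}+\frac{u^2}2\sum_{k\ne i,j}\big((ijk)+(jik)\big)\in\C S_n .
\]

\begin{definition}
The superalgebra $\fA_n(u,v)$ is generated by $\C S_n$, which is even, and odd elements $\eta_1,\dots,\eta_n$, subject to
\[
\sigma\eta_i=\eta_{\sigma i}\,\sigma\quad(\sigma\in S_n),\qquad \{\eta_i,\eta_j\}=-R_{ij}\quad(i\ne j).
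\]
\end{definition}

\begin{proposition}\label{PBW}
The elements $\eta_1^{a_1}\cdots\eta_n^{a_n}\sigma$ form a basis of $\fA_n$.
\end{proposition}

\begin{proof}
The relations are $S_n$-equivariant. By the diamond lemma, it suffices to show that $[R_{ij},\eta_k]+[R_{jk},\eta_i]+[R_{ki},\eta_j]=0$ for distinct $i,j,k$. This sum equals $\frac{u^2}2[(ijk)+(jik),\eta_i+\eta_j+\eta_k]$, which is zero.
\end{proof}

\subsection{A superalgebra isomorphism}
Define
\[
T_i=\frac v2\gamma_i+\frac u{\sqrt2}\sum_{j\ne i}\gamma_{\min(i,j)}s_{ij}\in\Cl_n\otimes\C S_n .
\]

\begin{theorem}\label{th:iso}
The identification \eqref{fin} extends to an isomorphism of superalgebras
\[
\saH_{B_n}(u,v)\stackrel{\simeq}{\longrightarrow}\Cl_n\otimes\fA_n(u,v),\qquad b_i\mapsto\eta_i+T_i .
\]
Hence $\aHC_{B_n}(u,v)\cong\Cl_{2n}\otimes\fA_n(u,v)$.
\end{theorem}

The computation is contained in the following lemma.

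\begin{lemma}\label{lem:T}
The relations \eqref{rel} hold with $T_j$ in place of $b_j$. Moreover, $\{T_i,T_j\}=R_{ij}$ for $i\ne j$.
\end{lemma}

\begin{proof}
For $i<n$ we have $t_i\gamma_a\sigma t_i=-\gamma_{s_ia}s_i\sigma s_i$. So conjugation by $t_i$ carries the terms of $T_j$ to the negatives of the terms of $T_{s_ij}$, except for the terms containing $s_i$. These give
\[
t_iT_it_i+T_{i+1}=\tfrac u{\sqrt2}(\gamma_i-\gamma_{i+1})s_i=ut_i.
\]
The generator $\gamma_n$ occurs only in the first term of $T_n$. This proves \eqref{rel}.

For $X,Y\in\C S_n$, the element $\{\gamma_aX,\gamma_bY\}$ equals $\{X,Y\}$ if $a=b$, and $\gamma_a\gamma_b[X,Y]$ otherwise. Let $i<j$. In $\{T_i,T_j\}$, the terms involving $v$ contribute $\frac{uv}{\sqrt2}s_{ij}$. The pair $(s_{ij},s_{ij})$ contributes $u^2$, and disjoint transpositions contribute nothing.

A third index $k$ gives the pairs $(s_{ik},s_{jk})$, $(s_{ij},s_{jk})$, $(s_{ik},s_{ij})$. Each has anticommutator $(ijk)+(jik)$, and their commutators are $C,-C,-C$ with $C=(jik)-(ijk)$. The indices $(a,b)$ of their Clifford coefficients are
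\[
\begin{array}{ll}
(k,k),\ (i,k),\ (k,i)&\text{if }k<i,\\
(i,k),\ (i,k),\ (i,i)&\text{if }i<k<j,\\
(i,j),\ (i,j),\ (i,i)&\text{if }j<k.
\end{array}
\]
In each case the two commutators cancel and one anticommutator remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
The $\eta_j$ satisfy \eqref{rel} with $u=v=0$, so the $\eta_j+T_j$ satisfy \eqref{rel}. For $i\ne j$,
\[
\{\eta_i,T_j\}=\tfrac u{\sqrt2}\gamma_{\min(i,j)}(\eta_j-\eta_i)s_{ij}=-\{\eta_j,T_i\}.
\]
Hence $\{\eta_i+T_i,\eta_j+T_j\}=0$ by Lemma~\ref{lem:T}, and we have a homomorphism. It is unitriangular with respect to the PBW bases, so it is bijective.
\end{proof}

\subsection{The largest Clifford factor}
Let $K_0$ denote the Grothendieck group of finitely generated projective supermodules with even morphisms. Induction gives an isomorphism
\begin{equation}\label{K0}
K_0(\Cl_k\otimes\C W^-)\stackrel{\simeq}{\longrightarrow}K_0(\Cl_k\otimes\saH_W).
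\end{equation}
This is Quillen's theorem \cite[\S6, Theorem~7]{Q} for the filtered ring $(\Cl_k\otimes\saH_W)\rtimes\Z_2$. It applies because the degree zero part is semisimple and the associated graded ring is noetherian of finite global dimension.

\begin{theorem}\label{th:optimal}
Let $W$ be of type $B_n$ or $D_n$, with arbitrary parameters. There is a superalgebra $A$ with $\aHC_W\cong\Cl_k\otimes A$ if and only if $k\le2n$.
\end{theorem}

\begin{proof}
Type $B$ has the factor $\Cl_{2n}$ by Theorem~\ref{th:iso}. In type $D$, the elements $\gamma_is_1$ are fixed by $\iota$ and generate a copy of $\Cl_n$ in $\saH_{D_n}$. A superalgebra is the tensor product of any unital Clifford subalgebra with its supercentralizer. So $\aHC_{D_n}$ also has the factor $\Cl_{2n}$.

The regular supermodule of $\Cl_{2n+1}$ is a sum of $2^n$ isomorphic summands. If $\Cl_{2n+1}$ were a factor, the class of $\aHC_W$ would be divisible by $2^n$. By \eqref{K0}, so would the class of $\Cl_n\otimes\C W^-$. But $\C W^-$ maps onto $\Cl_n$, by sending $S_n$ to $1$ in \eqref{fin}. Thus $\Cl_n\otimes\C W^-$ has a block $\Cl_{2n}\cong M(2^{n-1}|2^{n-1})$. Each simple supermodule of this block occurs only $2^{n-1}$ times in the regular one, a contradiction.
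\end{proof}

\section{Twisted graded Hecke algebras}\label{sec:twisted}

\subsection{The algebra $\bH$}
Let $W$ be a finite Coxeter group of rank $n$ with $N$ reflections. Let $V\cong V^*$ be its complexified reflection representation, with invariant form $(-,-)$. We take roots of length one, and let $\delta\in S(V)$ be the product of the positive roots.

Fix a twisted group algebra $\C^\psi W$ with basis $\{\bar w\}$. Given skew forms $\kappa_w$ on $V$, put $\kappa=\sum_w\kappa_w\bar w$ and
\[
\bH=T(V)\rtimes\C^\psi W\big/\big\langle[x,y]-\kappa(x,y)\mid x,y\in V\big\rangle .
\]
We filter $\bH$ by $\deg V=1$, and call the image of an element in $\gr\bH$ its symbol. The algebra $\bH$ is a \emph{twisted graded Hecke algebra} if $\gr\bH=\bH_0:=S(V)\rtimes\C^\psi W$. By \cite[\S2]{Wi}, this holds if and only if
\begin{enumerate}
\item $\bar w\kappa(x,y)\bar w^{-1}=\kappa(wx,wy)$ for all $w$;
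\item each nonzero $\kappa_w$ with $w\ne1$ has kernel $V^w$, of codimension two.
\end{enumerate}
We assume this from now on. There is no invariant skew form on $V$, so $\kappa$ is supported on nontrivial rotations. Hence $\bH$ has an involution $\theta$ which fixes $V$ and sends $\bar w$ to $\det(w)\bar w$.

For a parabolic subgroup $P$, the part of $\kappa$ supported on $P$ defines a twisted graded Hecke algebra $\bH_P$ on $V_P=(V^P)^\perp$. It need not be a subalgebra of $\bH$.

\begin{example}\label{ex}
(1) Lusztig's graded Hecke algebras are of this form, with trivial $\psi$ \cite{RS}.

(2) In $\saH_{B_n}=\Cl_n\otimes\fA_n$ put $x_i=\sqrt{-1}\,\gamma_i\eta_i$. Conjugation by $t_k$ acts on the span of the $x_i$ as the $k$th simple reflection, and
\[
x_i^2=\eta_i^2,\qquad[x_i,x_j]=-\gamma_i\gamma_jR_{ij}.
\]
By Proposition~\ref{PBW}, $\saH_{B_n}$ is a twisted graded Hecke algebra. Here $\theta$ is the parity automorphism.

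(3) Let $W$ be simply laced. For a root $\alpha$, let $t_\alpha\in\C W^-$ be the lift of $s_\alpha$ which maps to $\alpha$ in the Clifford algebra of $V$ (cf. \cite[Theorem~2.2]{KW}). Then $t_{-\alpha}=-t_\alpha$ and $t_\beta t_\alpha t_\beta=-t_{s_\beta\alpha}$. Let $m(\alpha,\beta)$ be the order of $s_\alpha s_\beta$. For $k_2,k_3\in\C$, the form
\[
\kappa(x,y)=\tfrac12\sum_{\alpha\ne\beta>0}k_{m(\alpha,\beta)}(\alpha,x)(\beta,y)[t_\alpha,t_\beta]
\]
satisfies conditions (1) and (2). We denote the resulting algebra by $\bH^-_W(k_2,k_3)$.
\end{example}

Let $\bH_\hbar$ be the graded $\C[\hbar]$-algebra with $[x,y]=\hbar\kappa(x,y)$ and $\deg\hbar=2$. The centers of $\bH$, $\bH_\hbar$ and $\bH_0$ are denoted by $Z$, $Z_\hbar$ and $Z_0=S(V)^W$.

By Solomon's theorem \cite{So}, the invariant polynomial polyvector fields on $V$ are generated over $Z_0$ by the gradients of the basic invariants. In particular,
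\begin{equation}\label{sol}
\text{no nonzero invariant vector or bivector field has negative degree.}
\end{equation}

\subsection{The center of $\bH$}
\begin{theorem}\label{th:center}
The map $Z_\hbar\to Z_0$ is surjective. Hence $\gr Z=Z_0$, the algebra $Z$ is polynomial on lifts of the basic invariants, and $\bH$ is free of rank $|W|^2$ over $Z$.
\end{theorem}

\begin{lemma}\label{lem:der}
Every derivation $\partial$ of $\bH_0$ is the sum of an inner derivation and an invariant polynomial vector field.
\end{lemma}

\begin{proof}
Since $\C^\psi W$ is semisimple, we may assume that $\partial$ kills it. Write $\partial x=\sum_w\partial_w(x)\bar w$ for $x\in V$. The equation $\partial[x,y]=0$ reads
\[
\partial_w(x)(wy-y)=\partial_w(y)(wx-x).
\]
If $V^w$ has codimension at least two, this gives $\partial_w(x)=f_w\cdot(wx-x)$ for some $f_w\in S(V)$. The same conclusion holds for $w=s_\alpha$: then $\partial_w$ kills $V^w$, and equivariance makes $\partial_w(\alpha)$ odd under $s_\alpha$, hence divisible by $\alpha$.

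Now $f=\sum_{w\ne1}f_w\bar w$ is the unique element without identity component such that $[f,x]=\partial x-\partial_1(x)$. By uniqueness it commutes with $\C^\psi W$. So $\partial=\operatorname{ad}f+\partial_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:center}]
Let $Z^{(k)}$ be the algebra of elements of $\bH_\hbar$ that are central modulo $\hbar^k$. We show by induction that $Z^{(k)}$ maps onto $Z_0$. This is clear for $k=1$; assume it for $k$.

For $a\in Z^{(k)}$, the operator $\hbar^{-k}\operatorname{ad}a$ induces a derivation $\partial_a$ of $\bH_0$. For $a,b\in Z^{(k)}$ with images $\bar a,\bar b\in Z_0$, we have $\partial_a\bar b=-\partial_b\bar a$. So this element depends only on $\bar a$ and $\bar b$, and defines a skew biderivation of $Z_0$ of degree $-2k$. It pulls back to an invariant bivector field $\pi$ on the complement of the mirrors in $V$.

By Lemma~\ref{lem:der}, the contraction of $\pi$ with $df$ is polynomial for every $f\in Z_0$. At a general point of a mirror, these $df$ span a hyperplane of the cotangent space. So $\pi$ is regular there, and hence polynomial. By \eqref{sol}, $\pi=0$.

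Thus $\partial_a$ kills $Z_0$, and $\partial_a=\operatorname{ad}c$ by Lemma~\ref{lem:der}. Lifting $c$ to $\bH_\hbar$, we get $a-\hbar^kc\in Z^{(k+1)}$. This completes the induction.

All choices can be made homogeneous, and an element of $Z^{(k)}$ of degree $d$ is central once $2k>d+1$. This proves surjectivity. The remaining claims follow from Chevalley's theorem.
\end{proof}

\subsection{The discriminant of $\bH$}
Call $a\in\bH$ \emph{anticentral} if $ah=\theta(h)a$ for all $h\in\bH$. The anticentral elements of $\bH_0$ form the module $Z_0\delta$. Let $K$ be the fraction field of $Z$, and put $\bH_K=K\otimes_Z\bH$.

\begin{theorem}\label{th:disc}
\begin{enumerate}
\item The anticentral elements of $\bH$ form a module $Z\xi$, where $\xi$ has symbol $\delta$. The central element $\Delta=\xi^2$ is squarefree in $Z$.
\item The algebra $\bH_K$ is central simple over $K$, and $\bH$ is maximal among its $\theta$-stable $Z$-orders.
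\item Let $\m$ be a maximal ideal of $Z$. If $\Delta\notin\m$, then $\bH$ is Azumaya at $\m$ and $\bH/\m\bH\cong M_{|W|}(\C)$. Otherwise $\bH/\m\bH$ is not semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $M=|W|^2$. Lift a homogeneous $Z_0$-basis of $\bH_0$ to a $Z$-basis $\{a_i\}$ of $\bH$, and let $D=\det(\operatorname{tr}(a_ia_j))$ for the regular trace. The coinvariant algebra of $W$ has average degree $N/2$, so $\deg D\le MN$. The part of $D$ in degree $MN$ is the same determinant for $\bH_0$. It is nonzero, because $\bH_0$ is generically a crossed product for a Galois extension. So $\bH_K$ is semisimple with center $K$, that is, central simple.

The involution $\theta$ fixes $Z_0$, and hence $Z$. By the Skolem-Noether theorem it is conjugation by some $\xi\in\bH_K$. We rescale $\xi$ so that $\Delta=\xi^2$ is a squarefree element of $Z$. Choose $0\ne f\in Z$ with $f\xi\in\bH$. The symbol of $f\xi$ is $g\delta$ for some $g\in Z_0$, so $g^2\delta^2=\bar f^{\,2}\bar\Delta$, where bars denote symbols. Since $\delta^2$ is squarefree in $Z_0$, it divides $\bar\Delta$. Thus $\deg\Delta\ge2N$.

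Let $\Lambda$ be any $\theta$-stable order containing $\bH$ and $\xi$, for instance $\bH+\xi\bH$. Let $\p$ be a height one prime containing $\Delta$. Then $\xi\Lambda_\p/\p\Lambda_\p$ is an ideal of square zero in $\Lambda_\p/\p\Lambda_\p$. Its dimension is $M/2$, because $\xi^2$ generates $\p Z_\p$. It lies in the radical of the trace form, so the discriminant of $\Lambda_\p$ has order at least $M/2$.

At every height one prime, $D$ is the discriminant of $\Lambda_\p$ times the square of the index of $\bH_\p$ in $\Lambda_\p$. Hence $\Delta^{M/2}$ divides $D$. Comparing degrees, we find that $\deg\Delta=2N$, that $D\in\C^\times\Delta^{M/2}$, and that $\Lambda_\p=\bH_\p$ at every height one prime. Since $\bH$ is free over $Z$, it follows that $\Lambda=\bH$.

In particular $\xi\in\bH$, which proves (2). The symbol of $\xi$ is a scalar multiple of $\delta$, and we normalize it. If $f\in K$ and $f\xi\in\bH$, then $f^2\Delta\in Z$ and so $f\in Z$. This proves (1).

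Finally, $\bH/\m\bH$ is semisimple if and only if $D\notin\m$. In that case $\bH$ is separable over its center at $\m$, hence Azumaya. This proves (3).
\end{proof}

By uniqueness, $\xi$ is an eigenvector of the automorphism $x\mapsto-x$. So it has a homogenization $\xi_\hbar\in\bH_\hbar$, and we put $\Delta_\hbar=\xi_\hbar^2$. Induction on the degree shows that the anticentral elements of $\bH_\hbar$ form $Z_\hbar\xi_\hbar$.

\subsection{The rank two case}\label{sec:rank2}
Let $W$ be dihedral of order $2m$, with $m\ge2$. The following computation is familiar from \cite{CH}.

Take a real orthonormal basis $x_1,x_2$ with $x_1$ on a mirror, and put $x_\pm=x_1\pm\sqrt{-1}\,x_2$. The span of the rotations in $\C^\psi W$ has primitive idempotents $\epsilon_j$, $j\in\Z/m$, with $x_+\epsilon_j=\epsilon_{j+1}x_+$. Since $\kappa_1=0$, there are unique scalars $\lambda_j$ with sum zero such that
\begin{equation}\label{spec}
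[x_+,x_-]=\sum_j(\lambda_{j+1}-\lambda_j)\epsilon_j .
\end{equation}
We call the multiset $\Sp(\bH)=\{\lambda_j\}$ the \emph{spectrum}. It does not depend on the choices made. Put
\[
f=x_+x_-+\sum_j\lambda_j\epsilon_j=x_-x_++\sum_j\lambda_{j+1}\epsilon_j,\qquad g=x_+^m+x_-^m .
\]
The two expressions for $f$ show that $f$ and $x_\pm^m$ commute with $x_+$, $x_-$ and the rotations. They also give $x_+^mx_-^m=\prod_j(f-\lambda_j)$. The reflection exchanging $x_+$ and $x_-$ changes $f$ by a scalar, which is zero because the reflection has order two. Thus $Z=\C[f,g]$, the element $x_+^m-x_-^m$ is anticentral, and up to a scalar
\begin{equation}\label{dihedral}
\Delta=g^2-4\prod_j(f-\lambda_j).
\end{equation}

\begin{example}\label{ex:B2}
Let $\bH=\saH_{B_n}(u,v)$, and let $P$ be the parabolic subgroup of type $B_2$ on the first two coordinates. Put $a=uv/\sqrt2$. In $\bH_P$ we have $\{\eta_1,\eta_2\}=-u^2-as_1$. Hence $[\eta_2^2,\eta_1]=-a[s_1,\eta_1]$, and $f=x_1^2+x_2^2+as_1$ is central. Now
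\[
f-x_+x_-=as_1-\sqrt{-1}\,\gamma_1\gamma_2(u^2+as_1).
\]
Letting $s_1$ and $\sqrt{-1}\,\gamma_1\gamma_2$ take the values $\pm1$, we obtain
\[
\Sp(\bH_P)=\{-u^2,\ -u^2,\ u^2+\sqrt2\,uv,\ u^2-\sqrt2\,uv\}.
\]
\end{example}

\section{Intertwiners and centers in type $B$ and $D$}\label{sec:BD}

\subsection{The intertwiners in $\saH_{B_n}$}
Let $\bH=\saH_{B_n}(u,v)$ and $y_i=b_i^2$. Symmetric polynomials in the $y_i$ are central \cite{KW}, and $y_i$ has symbol $x_i^2$. So $Z=\C[y_1,\dots,y_n]^{S_n}$ by Theorem~\ref{th:center}. Let $E$ be the centralizer in $\bH_K$ of the field $L=\C(y_1,\dots,y_n)$. It contains $t_n$ and all $b_j$. Put
\[
q_{ij}=u^2(y_i+y_j)-(y_i-y_j)^2,\qquad \I_i=(y_{i+1}-y_i)t_i-u(b_{i+1}-b_i)\quad(i<n).
\]
These type $A$ intertwiners satisfy $\I_i^2=q_{i,i+1}$ and $\I_ib_j=-b_{s_ij}\I_i$, as well as the braid relations of the $t_i$ \cite{Naz,W}.

Hence $a\mapsto\I_i\theta(a)\I_i^{-1}$ defines an action of $S_n$ on $E$, which permutes the $b_j$. The subgroup $S_{n-1}$ fixes $t_n$. Let $\tau_j$ be the image of $t_n$ under any permutation sending $n$ to $j$, and put
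\[
\omega_j=\tau_j-\frac v{2y_j}b_j .
\]
Define a symmetric matrix $G$ by
\[
G_{ii}=1-\frac{v^2}{4y_i},\qquad G_{ij}=\frac{u^2(y_i+y_j-v^2/2)}{q_{ij}}\quad(i\ne j).
\]
For $u\ne0$, the second formula at $i=j$ agrees with the first.

\begin{theorem}\label{th:inter}
For all $i,j$ we have $\{\omega_i,b_j\}=0$ and $\{\omega_i,\omega_j\}=2G_{ij}$.
\end{theorem}

\begin{proof}
By equivariance, $\tau_i^2=1$ and $\{\tau_i,b_j\}=v\delta_{ij}$. This gives the first relation and the case $i=j$ of the second. It also gives $\{\omega_i,\omega_j\}=\{\tau_i,\tau_j\}$ for $i\ne j$. So it remains to compute $\{\tau_{n-1},\tau_n\}$.

Put $d=y_n-y_{n-1}$ and $\beta=b_n-b_{n-1}$, so that $t_{n-1}=d^{-1}(\I_{n-1}+u\beta)$. The element $t_{n-1}t_nt_{n-1}$ lies in the direct sum $E\oplus E\I_{n-1}$. Its component in $E$ is
\[
d^{-2}\big(q_{n-1,n}\tau_{n-1}+u^2\beta t_n\beta\big).
\]
The relation $(t_{n-1}t_n)^4=-1$ says that $\{t_{n-1}t_nt_{n-1},t_n\}=0$. Therefore
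\[
q_{n-1,n}\{\tau_{n-1},\tau_n\}=-u^2\{\beta t_n\beta,t_n\}.
\]
Since $\beta t_n\beta=v\beta-(y_{n-1}+y_n)t_n$, the right side equals $u^2(2y_{n-1}+2y_n-v^2)$.
\end{proof}

\begin{remark}
In type $B$, the last intertwiner of \cite{KW} is $\I_n=2y_n\omega_n$. Theorem~\ref{th:inter} gives
\[
(\I_{n-1}\I_n)^2+(\I_n\I_{n-1})^2=-4u^2y_{n-1}y_n(2y_{n-1}+2y_n-v^2).
\]
In type $D$ it is $\I_n=dt_n-u\beta$, and $\I_n^2=q_{n-1,n}$. There $t_{n-1}-t_n$ anticommutes with $d$ and has square $2$. So $(\I_{n-1}-\I_n)^2=-2d^2$, and
\[
\I_{n-1}\I_n+\I_n\I_{n-1}=2u^2(y_{n-1}+y_n).
\]
The braid relations in \cite[Proposition~4.10]{KW} would make both left sides zero.
\end{remark}

\subsection{The centers of $\saH_{B_n}$ and $\saH_{D_n}$}
Define
\begin{equation}\label{det}
\Delta_{B_n}(u,v)=y_1\cdots y_n\prod_{i<j}\frac{q_{ij}^2}{(y_i-y_j)^2}\cdot\det G .
\end{equation}
This is a symmetric polynomial. Indeed, multiplying row $i$ of $G$ by $y_i\prod_{j\ne i}q_{ij}$ clears its denominators. The resulting determinant is symmetric and vanishes at $y_i=y_j$, so it is divisible by $\prod_{i<j}(y_i-y_j)^2$.

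As $y\to\infty$ in a general direction, $G$ tends to the identity matrix. So $\Delta_{B_n}$ has leading term $y_1\cdots y_n\prod_{i<j}(y_i-y_j)^2$, and is therefore squarefree in $Z$. If $v=0$, then $G_{ii}=1$, and the same argument shows that $y_1\cdots y_n$ divides $\Delta_{B_n}$.

\begin{theorem}\label{th:centerBD}
Let $Z=\C[b_1^2,\dots,b_n^2]^{S_n}$.
\begin{enumerate}
\item The center of $\saH_{B_n}(u,v)$ is $Z$, and $\Delta\in\C^\times\Delta_{B_n}(u,v)$.
\item The center of $\saH_{D_n}(u)$ is $Z\oplus Z\zeta$. For $n$ odd, $\zeta=b_1\cdots b_n$ is odd. For $n$ even, $\zeta$ is even and $\zeta^2=\pm\Delta_{B_n}(u,0)/(y_1\cdots y_n)$.
\item In both types, with $v=0$ in type $D$, the reduction $\saH_W/\m\saH_W$ at a maximal ideal $\m$ of $Z$ is semisimple if and only if $\Delta_{B_n}(u,v)\notin\m$.
\end{enumerate}
\end{theorem}

By \eqref{KWiso}, the even center of $\aHC_W$ is the even part of the center given here.

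\begin{proof}
Put $b=b_1\cdots b_n$ and
\[
\omega=\frac1{n!}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\omega_{\sigma1}\cdots\omega_{\sigma n}\cdot\prod_{i<j}\frac{q_{ij}}{y_i-y_j}.
\]
The sum, divided by $n!$, is the volume element of the Clifford algebra with Gram matrix $G$. Hence
\[
\omega\,\omega_j=(-1)^{n-1}\omega_j\omega,\qquad \omega b_j=(-1)^nb_j\omega,\qquad \omega^2=\pm\Delta_{B_n}/(y_1\cdots y_n).
\]
The action of $S_n$ on $E$ fixes $\omega$ and multiplies $b$ by the sign.

It follows that the even element $b\omega$ commutes with $L$ and anticommutes with all $b_j$, $\omega_j$ and $\I_i$. Together these generate $\bH_K$, so $b\omega\in K\xi$. Its square is $\pm\Delta_{B_n}$, which is squarefree. This proves (1).

Now let $v=0$, so that $\omega_n=t_n$. Put $\zeta=b$ for $n$ odd and $\zeta=\omega$ for $n$ even. Then $\zeta$ commutes with all $b_j$ and $\I_i$, and anticommutes with $t_n$. So conjugation by $\zeta$ is $\iota$. Since $\zeta^2\in Z$, the module $\bH+\zeta\bH$ is a $\theta$-stable order. By Theorem~\ref{th:disc}(2), $\zeta\in\bH$.

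By \eqref{DinB}, $\saH_{D_n}$ is the centralizer of $\zeta$ in $\bH$. The double centralizer theorem shows that its center lies in the field $K(\zeta)$. This center is integral over $Z$ and contains $Z[\zeta]$, which is normal because $\zeta^2$ is squarefree. This proves (2).

Part (3) in type $B$ is Theorem~\ref{th:disc}(3). The reduction of $\saH_{B_n}(u,0)$ is a crossed product of the reduction of $\saH_{D_n}(u)$ with $\Z_2$. So one is semisimple if and only if the other is.
\end{proof}

\section{The Morita classification}\label{sec:morita}

\subsection{A rigidity theorem}
Equivalences are assumed to be $\C$-linear.

\begin{theorem}\label{th:rigid}
Let $\bH$ and $\bH'$ be twisted graded Hecke algebras of irreducible finite Coxeter groups $W$ and $W'$ of rank at least two. Suppose that they are derived equivalent. Then there are $c\in\C^\times$ and an isometry $V\to V'$ carrying $W$ to $W'$ such that
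\[
\Sp(\bH'_{P'})=c\,\Sp(\bH_P)
\]
for every parabolic subgroup $P$ of rank two, where $P'$ is the image of $P$.
\end{theorem}

By \eqref{spec}, the spectra determine $\kappa$ up to finitely many choices. So for fixed $W$ and $\psi$, a derived equivalence class meets only finitely many lines in the parameter space.

The proof takes four lemmas. Primes refer to $\bH'$.

\begin{lemma}\label{lem:derived}
There is an isomorphism $\varphi:Z'\to Z$ with $\varphi(\Delta')\in\C^\times\Delta$.
\end{lemma}

\begin{proof}
By \cite{Ri}, $\bH'$ is the endomorphism algebra of a tilting complex over $\bH$, and the action of $Z$ on this complex identifies $Z$ with $Z'$. Tilting complexes are preserved by flat central base change, so we may complete at a maximal ideal $\m$.

If $\Delta\notin\m$, the completion of $\bH$ is a matrix algebra over a commutative local ring. A tilting complex over such an algebra is a shifted projective module. So the completion of $\bH'$ is also a matrix algebra over its center. By symmetry and Theorem~\ref{th:disc}, the squarefree elements $\Delta$ and $\Delta'$ have the same zeros.
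\end{proof}

\begin{lemma}\label{lem:filtered}
The isomorphism $\varphi$ and its inverse preserve the filtrations.
\end{lemma}

\begin{proof}
Lifts of the basic invariants identify $\operatorname{Spec}Z$ with $\C^n$. Let $t>0$ act on $\C^n$ with weights equal to the degrees $d_i$, so that $\sum d_i=N+n$. As $t\to\infty$, the polynomials $\Delta_{(t)}(z)=t^{-2N}\Delta(t\cdot z)$ tend to the discriminant $\delta^2$ of $W$. We use the same notation for $Z'$.

Let $h'=2N'/n$ be the Coxeter number of $W'$, and put
\[
s_0=\frac{N'+n}{2N'}=\frac12+\frac1{h'}.
\]
We claim that for $s$ slightly larger than $s_0$, the function $|\delta'^2|^{-2s}$ is locally integrable on $\C^n\setminus\{0\}$. On $V'$, this amounts to the local integrability of $|\delta'|^{-2(2s-1)}$ away from $0$.

By \cite{Mu}, the log canonical threshold of a hyperplane arrangement at a point is the minimum, over the flats through that point, of the codimension divided by the number of hyperplanes containing the flat. For a nonzero flat this ratio exceeds $2/h'$, because the irreducible components of a proper parabolic subgroup have Coxeter number less than $h'$. This proves the claim.

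Integrability is stable under perturbation: if holomorphic functions $F_t$ tend to $F$ locally uniformly, and $s$ is below the threshold of $F$ along a compact set, then $|F_t|^{-2s}\to|F|^{-2s}$ in $L^1$ near that set \cite[Theorem~0.2]{DK}. Hence for every compact $C\subset\C^n\setminus\{0\}$,
\begin{equation}\label{bounded}
\int_C|\Delta'_{(t)}|^{-2s}\quad\text{is bounded as }t\to\infty .
\end{equation}

Let $\phi=(\phi_1,\dots,\phi_n)$ be the polynomial automorphism of $\C^n$ given by $\varphi$, and put $r=\max_i\deg\phi_i/d_i'$. The automorphisms $\phi_{(t)}(z)=t^{-r}\cdot\phi(t\cdot z)$ tend to a nonzero polynomial map. So there is a ball $B$ whose images $\phi_{(t)}(B)$ stay in a fixed compact subset of $\C^n\setminus\{0\}$ for large $t$.

Up to constants independent of $t$, the Jacobian of $\phi_{(t)}$ is $t^{N+n-r(N'+n)}$, and $\Delta'_{(t^r)}\circ\phi_{(t)}=t^{2N-2rN'}\Delta_{(t)}$. Therefore
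\[
\int_{\phi_{(t)}(B)}|\Delta'_{(t^r)}|^{-2s}=\mathrm{const}\cdot t^{\,2r(2sN'-N'-n)-2(2sN-N-n)}\int_B|\Delta_{(t)}|^{-2s}.
\]
The left side is bounded by \eqref{bounded}, and the last integral is bounded away from zero. Thus
\[
r(2sN'-N'-n)\le2sN-N-n .
\]
Letting $s$ decrease to $s_0$ gives $N\ge N'$, so $N=N'$ by symmetry. For $s>s_0$ the inequality now says that $r\le1$. The same applies to $\varphi^{-1}$.
\end{proof}

\begin{lemma}\label{lem:linear}
After transporting $\bH'$ along a scalar multiple of an isometry, we have $V'=V$ and $W'=W$, and $\varphi$ gives an isomorphism $Z'_\hbar[\hbar^{1/2}]\to Z_\hbar[\hbar^{1/2}]$. This isomorphism is the identity modulo $\hbar$ and sends $\Delta'_\hbar$ to $\Delta_\hbar$.
\end{lemma}

\begin{proof}
The map $\gr\varphi$ is a graded isomorphism $V/W\to V'/W'$ matching the discriminants. Remove from $V$ the points lying on two mirrors, and those which map to the image of such a point of $V'$. We have removed a set of codimension two, so the remainder $U$ is simply connected.

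The map $U\to V'/W'$ lifts locally to $V'$. On a mirror this holds because the discriminant pulls back to a square. The local lifts form a $W'$-torsor, so there is a global lift $\ell$. It extends to $V$ by Hartogs' theorem, and it commutes with dilations. So $\ell$ is a linear isomorphism, and it conjugates $W$ to $W'$. By irreducibility, it is a scalar multiple of an isometry.

Transporting along $\ell$, we may assume that $\gr\varphi$ is the identity. Then $\varphi(\Delta')=\Delta$. The induced map of Rees algebras is $1+\hbar^{1/2}X$ modulo $\hbar$, where $X$ is a derivation of $Z_0$ of degree $-1$ with $X(\delta^2)=0$. Being tangent to the discriminant, $X$ lifts to a vector field on $V$ which is regular at general points of the mirrors, hence polynomial. By \eqref{sol}, $X=0$.
\end{proof}

Let $P$ be a parabolic subgroup, and let $\nu\in V^P$ have stabilizer $P$. Let $z$ denote linear coordinates on $V^P$ centered at $\nu$. Let $\hat Z$ be the completion of $Z_\hbar$ at the point $(W\nu,\hbar=0)$.

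\begin{lemma}\label{lem:local}
The algebra $\hat Z$ has a decreasing filtration by \emph{weight} such that
\[
\gr\hat Z=\C[[z]]\otimes Z(\bH_{P,\hbar}).
\]
Here $z$ has weight $0$, and the second factor is weighted by degree. Each homogeneous element of $\gr\hat Z$ is the initial term of an element with the same reduction modulo $\hbar$. The initial term of $\Delta_\hbar$ is $c(z)\Delta_{P,\hbar}$, with $c(0)\ne0$.
\end{lemma}

\begin{proof}
Put $\hat\bH=\hat Z\otimes_{Z_\hbar}\bH_\hbar$. Modulo $\hbar$, this is $(\prod_{\mu\in W\nu}\hat S_\mu)\rtimes\C^\psi W$, where $\hat S_\mu$ is the completion of $S(V)$ at $\mu$. Lift the unit of $\hat S_\nu$ to an idempotent $e$ which is fixed by $\theta$ and commutes with $\C^\psi P$. Put $A=e\hat\bH e$, so that $A/\hbar A=\hat S_\nu\rtimes\C^\psi P$.

For $x\in V$, put $x'=e(x-(x,\nu))e$. The elements $ex(1-e)$, $(1-e)xe$ and $e\bar we$ with $w\notin P$ are all divisible by $\hbar$. Hence
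\begin{equation}\label{comm}
[x',y']\equiv\hbar\sum_{w\in P}\kappa_w(x,y)\bar we\pmod{\hbar^2A}.
\end{equation}
Choose a basis of $V$ adapted to $V_P\oplus V^P$. Each element of $A$ is a unique series of ordered monomials in $\hbar$ and the corresponding $x'$, with coefficients in $\C^\psi P$.

Give $x'$ weight $1$ for $x\in V_P$ and weight $0$ for $x\in V^P$, and give $\hbar$ weight $2$. The sum in \eqref{comm} vanishes if $x$ or $y$ lies in $V^P$, and the error term has weight at least $4$. So reordering never lowers the weight, and $\gr A=\C[[z]]\otimes\bH_{P,\hbar}$.

Multiplication by $e$ embeds $\hat Z$ into $A$, and we use the induced filtration. Initial terms of elements of $\hat Z$ are central in $\gr A$. Conversely, let $a$ be central in $\gr A$ and homogeneous of weight $k$. We argue by induction on $k$. Lift the reduction of $a$ to an element $\tilde a\in\hat Z$. The lowest term of $\tilde a-a$, if it has weight at most $k$, is $\hbar$ times a central element of weight less than $k$. By induction we can remove this term by changing $\tilde a$ modulo $\hbar$. After finitely many steps, $\tilde a$ has initial term $a$.

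Finally, $\xi_\hbar$ commutes with $e$. Modulo $\hbar$, the element $\xi_\hbar e$ is a unit times the product of the $N_P$ positive roots of $P$. So it has weight at most $N_P$. Its initial term is anticentral in $\gr A$, hence a multiple of $\xi_{P,\hbar}$, which has weight $N_P$. The multiplier is therefore a unit of $\C[[z]]$. Squaring gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
The transport in Lemma~\ref{lem:linear} multiplies all spectra by one scalar. It remains to show that the spectra then agree.

Let $P$ have order $2m$. By Lemma~\ref{lem:local} and \eqref{dihedral}, we have $\hat Z=\C[[z,f,g,\hbar]]$ with weights $0,2,m,2$, and $\Delta_\hbar$ has initial term
\[
c(z)\Big(g^2-4\prod_j(f-\lambda_j\hbar)\Big).
\]
The same holds for $\hat Z'$, with coordinates $z',f',g'$ which agree with $z,f,g$ modulo $\hbar$.

Adjoin $\hbar^{1/2}$, of weight $1$. By Lemma~\ref{lem:linear}, $\varphi$ sends $z',f',g'$ to $z,f,g$ modulo $\hbar$. So $\varphi(z')$ has initial term $z$, and $\varphi(f')$ has initial term $f+a(z)\hbar$. The element $\varphi(g')$ has some weight $k$ with $0<k\le m$.

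Suppose that $k<m$. Then $c'(z')g'^2$ maps to an element of weight $2k$, while every other term of $\Delta'_\hbar$ maps to an element of larger weight. This is impossible, because $\varphi(\Delta'_\hbar)=\Delta_\hbar$ has weight $2m$.

So $\varphi(g')$ has initial term $g+\hbar b$, where $b$ has weight $m-2$ and hence does not involve $g$. Taking initial terms, we get
\[
c'(z)\Big((g+\hbar b)^2-4\prod_j(f+a\hbar-\lambda'_j\hbar)\Big)=c(z)\Big(g^2-4\prod_j(f-\lambda_j\hbar)\Big).
\]
The coefficients of $g^2$ and $g$ give $c'=c$ and $b=0$. Thus $\{\lambda'_j-a\}=\{\lambda_j\}$. Both spectra have sum zero, so $a=0$.
\end{proof}

\subsection{The classical types}
We call superalgebras $A$ and $B$ \emph{Morita super-equivalent} if there is an invertible $\Z_2$-graded bimodule for $(A,B)$ or for $(A,\Cl_1\otimes B)$. This is an equivalence relation, and it includes the case $A\cong\Cl_k\otimes B$ considered in \cite{KW}.

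\begin{theorem}\label{th:class}
Let $W$ and $W'$ be of type $A$, $B$ or $D$, and let $u,u'\ne0$. The following are equivalent.
\begin{enumerate}
\item $\aHC_W(u,v)$ and $\aHC_{W'}(u',v')$ are Morita super-equivalent.
\item $\saH_W(u,v)$ and $\saH_{W'}(u',v')$ are isomorphic.
\item $W$ and $W'$ have the same type and rank, and in type $B$ we have $v^2/u^2=v'^2/u'^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescaling the $b_i$, and changing the sign of $t_n$ in type $B$, shows that (3) implies (2). By \eqref{KWiso}, (2) implies (1). Now assume (1), so that $\saH_W$ and $\saH_{W'}$ are Morita super-equivalent.

The even center is an invariant. It has Krull dimension $n$ in each of the types $A_{n-1}$, $B_n$, $D_n$, by \cite{W} and Theorem~\ref{th:centerBD}. So $n$ is determined.

The rank of $K_0$ modulo parity change is also an invariant. By \eqref{K0}, it is the dimension $\rho(W)$ of the even center of $\C W^-$. Let $p_+$ and $p_-$ be the numbers of even and odd conjugacy classes of $S_n$. By \eqref{fin}, $\rho(B_n)=p_++p_-$. By Schur's theorem, $\rho(A_{n-1})$ is the number of partitions of $n$ into odd parts. This is at most $p_+$, and it is smaller for $n\ge4$.

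An even central element of $\C W^-_{D_n}=(\Cl_n\otimes\C S_n)^\iota$ commutes with the even part of $\Cl_n$. So it has the form $a+\gamma_1\cdots\gamma_na'$, where $a,a'$ are supported on even permutations and $a'=0$ for $n$ odd. It is central exactly when $a$ commutes, and $a'$ anticommutes, with all $s_i$.

Thus $\rho(D_n)=p_+$ for $n$ odd. For $n$ even, $\rho(D_n)=p_++p_0$, where $p_0$ counts the partitions of $n$ into distinct odd parts. In that case $p_0<p_-$: splitting the largest part $k$ into $k-1$ and $1$ injects these partitions into the odd classes, and misses $(n)$. So $\rho$ distinguishes the three types.

It remains to treat $W=W'$ of type $B_n$. The center of $\saH_{B_n}$ is purely even, whereas $\Cl_1\otimes\saH_{B_n}$ has the odd central element $\gamma_1\otimes\xi$. An invertible graded bimodule preserves the grading of the center. So our bimodule is one for $\saH_{B_n}(u,v)$ and $\saH_{B_n}(u',v')$, and these are Morita equivalent as ordinary algebras.

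All parabolic subgroups of type $B_2$ are conjugate. By Theorem~\ref{th:rigid} and Example~\ref{ex:B2}, the multisets
\[
\{-1,-1,1\pm\sqrt2\,v/u\}\qquad\text{and}\qquad\{-1,-1,1\pm\sqrt2\,v'/u'\}
\]
are proportional. If $v=0$, the first consists of two pairs, which forces $v'=0$. Otherwise $-1$ is the only repeated value in each. Then the multisets are equal, and $v^2/u^2=v'^2/u'^2$.
\end{proof}

\begin{remark}
The algebra $\fA_n(0,v)$ does not depend on $v$, and its spectra are zero. So in type $B$ the algebras with $u=0$ are all isomorphic, and they form one further class.
\end{remark}

\subsection{The types $E_6$, $E_7$ and $E_8$}
Here a parabolic subgroup of rank three removes the sign ambiguity left by the spectra.

\begin{theorem}\label{th:E}
Let $W$ be of type $E_6$, $E_7$ or $E_8$. The algebras $\bH^-_W(k_2,k_3)$ and $\bH^-_W(k'_2,k'_3)$ are derived equivalent if and only if $(k_2',k_3')=c(k_2,k_3)$ for some $c\in\C^\times$. In that case they are isomorphic.
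\end{theorem}

\begin{proof}
Rescaling $V$ gives the isomorphisms. Conversely, the transport in Lemma~\ref{lem:linear} multiplies the parameters of all the algebras $\bH'_P$ by one scalar. We show that afterwards $k_3'=k_3$ and $k_2'=k_2$.

Let $P$ be of type $A_2$, and take $k_3=1$. The element $[x_+,x_-]$ of $\bH_P$ is nonzero, as one sees from its image in the Clifford algebra. It is a multiple of $X-X^{-1}$, where $X$ is a lift of a rotation with $X^3=1$, so it has the eigenvalue $0$. For general $k_3$ we thus have $\Sp(\bH_P)=k_3\{\lambda,\lambda,-2\lambda\}$ with a fixed $\lambda\ne0$. The proof of Theorem~\ref{th:rigid} now gives $k_3'=k_3$.

Next let $P$ be of type $A_1^3$, with orthonormal roots $x_1,x_2,x_3$ and corresponding lifts $t_1,t_2,t_3$. In $\bH_P$ we have $[x_i,x_j]=k_2t_it_j$ for $i\ne j$. The elements $\eta_i=\sqrt{-1}\,t_ix_i$ anticommute with all $t_j$. They satisfy $\{\eta_i,\eta_j\}=k_2$ for $i\ne j$, and $y_i=\eta_i^2=x_i^2$ is central.

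The product of $t_1t_2t_3$ with the volume element of the $\eta_i$ is anticentral. So $\Delta_P$ is, up to sign, the Gram determinant
\[
y_1y_2y_3-\tfrac14k_2^2(y_1+y_2+y_3)+\tfrac14k_2^3 .
\]
In the coordinates of Lemma~\ref{lem:local}, $\varphi(y_i')$ has initial term $y_i+a_i(z)\hbar$. Compare the initial terms of $\varphi(\Delta'_\hbar)=\Delta_\hbar$. The coefficient of $y_1y_2y_3$ shows that the two units $c(z)$ agree, and the coefficients of $y_iy_j$ give $a_i=0$. The remaining ones give $k_2'^2=k_2^2$ and $k_2'^3=k_2^3$. Hence $k_2'=k_2$.
\end{proof}

\end{document}
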